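\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title[Dimension and multiplicity of the Hilbert scheme]{The dimension and the multiplicity of the Hilbert scheme along curves on a smooth cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14D15, 14H50}
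\keywords{Hilbert scheme, space curve, non-reduced component, multiplicity}

\begin{document}

\begin{abstract}
We determine the dimension of the Hilbert scheme of $\PP^3$ at the general member of every maximal family of curves of degree $d>9$ on smooth cubic surfaces. Nothing is assumed about the genus or the normality of the curves. The formula contains the Kleppe--Ellia conjecture, gives its counterpart for curves that are not linearly normal, and decides which of these curves are obstructed. For the components predicted by the conjecture, we show that the multiplicity is at least $12^{n_1}2^{n_2}$, where $n_i$ is the number of lines on the cubic meeting the curve $i$ times, and we characterize equality. For quadratically normal curves we obtain the complete local ring.
\end{abstract}

\maketitle

\section{Introduction}

Mumford's non-reduced component of the Hilbert scheme \cite{Mu} is formed by curves on smooth cubic surfaces, and Kleppe \cite{K87} placed it in the following framework. Write $H(d,g)^{sc}$ for the Hilbert scheme of smooth connected space curves of degree $d$ and genus $g$. A smooth cubic surface $S$ is a plane blown up in six points, so its divisor classes are $7$-tuples $(a;b_1,\dots,b_6)$. The smooth connected curves $C$ of a given class, with $S$ varying, form an irreducible family. Let $W=W(a;b_1,\dots,b_6)\subset H(d,g)^{sc}$ be its closure. We always assume that $d>9$. Then $W$ is a \emph{$3$-maximal family} in the sense of Kleppe, $\dim W=d+g+18$, and
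\begin{equation}\label{eq:tangent}
h^0(N_{C/\PP^3})=d+g+18+h^1(\cI_C(3))=4d+h^1(\cO_C(3)).
\end{equation}

\begin{conj}[Kleppe \cite{K87}, Ellia \cite{E}]\label{conj}
Let $g\ge 3d-18$, and let the general member $C$ of $W$ be linearly normal with $H^1(\cI_C(3))\neq0$. Then $W$ is an irreducible component of $H(d,g)^{sc}$, and this component is generically non-reduced.
\end{conj}

Nasu \cite[Theorem~1.2]{N19} proved the conjecture for quadratically normal $C$; other known cases are listed in Remark~\ref{rmk:known}. The conjecture amounts to the equality $\dim_{[C]}H(d,g)^{sc}=d+g+18$. We compute this dimension for every $W$. If $H^1(\cO_C(3))=0$, then $H(d,g)^{sc}$ is smooth of dimension $4d$ at $[C]$ by \eqref{eq:tangent}. Our first theorem covers all other cases.

\begin{thm}\label{thm:dim}
Let $C$ be a general member of $W$. If $H^1(\cO_C(3))\ne0$, then
\[
\dim_{[C]}H(d,g)^{sc}=\max\bigl\{4d,\ d+g+18+2h^1(\cI_C(1))\bigr\}.
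\]
\end{thm}

For $i=0,1,2$, let $F_i$ be the sum of the lines $E\subset S$ with $C.E=i$, and let $n_i$ be their number. If $H^1(\cO_C(3))\ne0$, these lines are disjoint and
\begin{equation}\label{eq:rao}
\begin{gathered}
h^1(\cI_C(1))=n_0,\qquad h^1(\cI_C(2))=3n_0+n_1,\\
h^1(\cI_C(3))=6n_0+3n_1+n_2.
\end{gathered}
\end{equation}
The system $|-K_S+F_0|$ maps $S$ onto a del Pezzo surface in $\PP^{3+n_0}$. Projecting the images of the curves $C$ back to $\PP^3$ from general centers gives an irreducible family, whose closure $\widetilde W$ contains $W$.

\begin{cor}\label{cor}
\begin{enumerate}
\item Conjecture~\ref{conj} is true.
\item Suppose that $H^1(\cO_C(3))\neq0$ and $C$ is not linearly normal. Then $\widetilde W$ is an irreducible component of $H(d,g)^{sc}$ if and only if $g\ge 3d-18-2n_0$, and in that case it is generically non-reduced.
\item A smooth connected curve $C$ of degree $d>9$ on a smooth cubic surface is obstructed in $\PP^3$ if and only if $H^1(\cI_C(3))\ne0$ and $H^1(\cO_C(3))\neq0$.
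\end{enumerate}
\end{cor}

Part (3) replaces the sufficient condition of \cite[Theorem~1.3]{N19} by a necessary and sufficient one.

Our second theorem measures how non-reduced the components in Conjecture~\ref{conj} are. The \emph{multiplicity} $\mu(W)$ is the length of the local ring of $H(d,g)^{sc}$ at the generic point of $W$.

\begin{thm}\label{thm:mult}
Let $W$ and its general member $C$ be as in Conjecture~\ref{conj}.
\begin{enumerate}
\item If $C$ is quadratically normal, then
\[
\widehat\cO_{H(d,g)^{sc},[C]}\simeq k[[s_1,\dots,s_{d+g+18},t_1,\dots,t_{n_2}]]/(t_1^2,\dots,t_{n_2}^2).
\]
\item We have $\mu(W)\ge 12^{n_1}2^{n_2}$. Equality holds if and only if
\[
H^1(S,C+4K_S-6F_1-3F_2)=0.
\]
\item If $H^1(S,C+4K_S-5F_1-3F_2)=0$, then $\mu(W)\le 18^{n_1}2^{n_2}$, with equality when $g=3d-18$.
\end{enumerate}
\end{thm}

We do not determine $\mu(W)$ in the remaining cases, nor the multiplicity of $\widetilde W$ when $n_0>0$.

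Mukai and Nasu \cite{MN}, building on Curtin \cite{Cu}, compute primary obstructions from first order deformations of $S$ with poles along lines. We extend their idea to all orders. This is needed for Theorem~\ref{thm:mult}, because for $n_1>0$ the quadratic terms of the equations of the Hilbert scheme do not cut out $W$. To prove Theorem~\ref{thm:dim}, we degenerate $C$ to the union of a quadratically normal curve and some lines, move the lines off the cubic, and show that enough of the nodes can no longer be smoothed. Attaching lines to space curves is a classical technique (cf.~\cite{HH}). The use of projections from del Pezzo surfaces is due to Ellia \cite{E} and Dolcetti--Pareschi \cite{DP}.

Linear systems and the family $\widetilde W$ are treated in \S\ref{ss:linear} and \S\ref{ss:families}. In \S\S\ref{ss:poles}--\ref{ss:ideal} we compute the deformations with poles. The theorems are proved in \S\ref{sec:proof}, and \S\ref{sec:examples} contains examples. The ground field $k$ is algebraically closed of characteristic $0$.

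\section{Preliminaries}

\subsection{Linear systems on cubic surfaces}\label{ss:linear}

Put $H=-K_S$. We use the following standard facts (cf.~\cite[\S2.1]{N19}).
\begin{enumerate}
\item[(P1)] A divisor $D$ is nef if and only if $D.E\ge0$ for all lines $E$. Then $|D|$ is base point free and $H^1(D)=H^2(D)=0$. If $D$ is also big, its general member is smooth and connected, and $H^0(-D)=H^1(-D)=0$.
\item[(P2)] If $D$ is effective, the lines with $D.E<0$ are disjoint, and the fixed part of $|D|$ is $\sum_{D.E<0}(-D.E)E$. The moving part is nef and orthogonal to these lines. Hence, by Riemann--Roch, $H^1(D)=0$ if $D.E\ge-1$ for all lines $E$.
\end{enumerate}

We write $N_C$ and $N_S$ for normal bundles in $\PP^3$. Put
\[
\cL=N_S(-C)=\cO_S(3H-C),\qquad U=H^0(S,C-4H).
\]
As $N_{C/S}\simeq\omega_C(1)$ is nonspecial, we have
\begin{equation}\label{eq:obs}
H^1(N_C)\simeq H^1(\cO_C(3))\simeq H^2(S,\cL)\simeq U^\vee .
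\end{equation}
\emph{From now on we assume that $U\neq0$.} By (P2), the lines in $F_0+F_1+F_2$ are disjoint. For $n\le3$, the moving part of $|C-nH|$ is nef and big. If $B$ is the fixed part, (P1) gives
\[
h^1(\cI_C(n))=h^1(S,nH-C)=h^0(\cO_B)=\sum_{C.E<n}\binom{n+1-C.E}{2}.
\]
This is \eqref{eq:rao}.

Suppose that $n_0=0$. Let $\pi:S\to S'$ contract each line $E$ in $F:=F_1+F_2$ to a point $p_E$. Define $M$ on $S'$ by $\pi^*M=C-4H-3F_1-2F_2$. Then $U=H^0(S',M)$, and we have the jet maps
\[
\rho_r:U\longrightarrow\bigoplus_{E\le F_1}M/\fm_{p_E}^{r+1}M\ \oplus\bigoplus_{E\le F_2}M/\fm_{p_E}M .
\]
If $n_1=0$, we simply write $\rho$.

\begin{lem}\label{lem:jets}
The cokernel of $\rho_r$ is $H^1(S,C-4H-(r+4)F_1-3F_2)$. If $n_1=0$, then $\rho$ is injective or surjective.
\end{lem}

\begin{proof}
The effective divisor $\pi^*M$ has degree at least $-1$ on every line. So $H^1(S',M)=0$, and the first assertion follows.

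Let $n_1=0$ and $\ker\rho\ne0$. Then $D=C-4H-3F_2$ is effective, and $D.E=1$ for $E\le F_2$. Suppose that $D.\ell\le-2$ for a line $\ell$. If $\ell$ met some $E\le F_2$, then (P2) would give $D.E\ge2$. Thus $\ell$ is disjoint from $F_2$, and $D.\ell=C.\ell-4\ge-1$, a contradiction. Hence $H^1(D)=0$.
\end{proof}

\subsection{3-maximal families and their projections}\label{ss:families}

Let $N_{(C,S)}=N_C\times_{N_S|_C}N_S$. This sheaf has no higher cohomology. The Hilbert-flag scheme is smooth of dimension $d+g+18$ at $(C,S)$, and its tangent space $H^0(N_{(C,S)})$ injects into $H^0(N_C)$ (\cite{K87}, \cite[\S2.3]{N19}).

Given a line $E\subset S$, we can choose coordinates with $E=\{x=y=0\}$ in which $S$ has the equation
\begin{equation}\label{eq:cubic}
f=xz^2-yw^2+(\text{terms of degree at least $2$ in $x,y$}).
\end{equation}
Indeed, $\partial_xf$ and $\partial_yf$ span a base point free pencil of degree two on $E$, and such a pencil contains two squares.

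\begin{lem}\label{lem:proj}
We have $\dim\widetilde W=d+g+18+2n_0$. A general member $C'$ of $\widetilde W$ satisfies $h^0(N_{C'})=h^0(N_C)$.
\end{lem}

\begin{proof}
The family is parametrized by pairs $(C,S)$ together with four sections of $H+F_0$. These data form a smooth variety of dimension $\dim W+4(4+n_0)$. The image curve does not depend on a common scalar, on the coordinates in which $S$ is embedded, or on the positions of the $n_0$ blown-up points on the del Pezzo surface. Hence $\dim\widetilde W\le\dim W+2n_0$.

For the converse, take the four sections to be the coordinates $x_i$, and move them in directions $g_i\in H^0(H+F_0)$. The resulting section of $N_C$ maps to $\sum g_i\partial_if$ in $N_S|_C$. Since $H^0(3H+F_0-C)=0$, it lies in $H^0(N_{(C,S)})$ only if $\sum g_i\partial_if$ has no pole along $F_0$. The polar parts of the $g_i$ along the lines are arbitrary constants, because $H^1(S,H)=0$. By \eqref{eq:cubic}, the $\partial_if$ span a space of dimension two on each line. So the map to the Hilbert scheme has rank at least $\dim W+2n_0$.

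Finally, $(C',\cO_{C'}(1))\simeq(C,\cO_C(1))$ for a general $C\in W$, and $N_{C'}$ is again an extension of $\cO_C(3)$ by $N_{C/S}\simeq\omega_C(1)$.
\end{proof}

\subsection{Deformations with poles}\label{ss:poles}

In the rest of this section, $n_0=0$ and $C$ is general. Let $\iota:S^\circ=S\setminus F\to S$ be the inclusion. A \emph{pair} over an Artin local $k$-algebra $A$ consists of a deformation $C_A$ of $C$ in $\PP^3$ and a deformation of $S^\circ$ in $\PP^3\setminus F$ that contains $C_A\setminus F$.

First order pairs form a sheaf $\cN$ on $S$. Its sections consist of a section of $N_C$ and a section of $\iota_*\iota^*N_S$ that agree in $N_S|_{C\setminus F}$. Put $\cQ=\iota_*\iota^*\cL/\cL$. This is the sheaf of polar parts along $F$ of sections of $N_S$ whose restriction to $C$ has no pole. There are exact sequences
\begin{gather}
0\to N_{(C,S)}\to\cN\to\cQ\to0,\label{eq:N1}\\
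0\to\cL\to\cN\to N_C\oplus\cQ\to0.\label{eq:N2}
\end{gather}

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item The map $H^0(\cN)\to H^0(N_C)$ is bijective.
\item Let $A'\to A$ be a surjection whose kernel $K$ is killed by $\fm_{A'}$. A pair over $A$ has an obstruction in $H^1(\cQ)\otimes K$, which vanishes exactly when the pair lifts to $A'$. Its coboundary in $H^2(\cL)\otimes K$ is, up to sign, the obstruction to lifting $C_A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel is $H^0(S^\circ,\cL)=H^0(S,3H-C+2F_1+F_2)=0$. Along $E$, the pole order filtration of $\cQ$ has quotients $\cO_E(3-C.E-n)$ for $n\ge1$. Thus $h^0(\cQ)=3n_1+n_2$. By \eqref{eq:N1}, \eqref{eq:tangent} and \eqref{eq:rao}, the two spaces have the same dimension.

(2) Over an affine open set we can lift $C_A$. We can then lift the surface so that it contains the lifted curve, since $\iota$ is affine and this obstruction lies in $H^1$ of $\iota_*\iota^*\cL$. So the lifts form a torsor under $\cN\otimes K$. Now $H^1(\cN)\simeq H^1(\cQ)$ by \eqref{eq:N1}. The last assertion holds because the composite $H^1(\cN)\to H^1(N_C)\oplus H^1(\cQ)\to H^2(\cL)$ given by \eqref{eq:N2} is zero.
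\end{proof}

Write $\widehat\cO_{H(d,g)^{sc},[C]}=P/I$, where $(P,\fm)$ is a power series ring and $I\subset\fm^2$. By \eqref{eq:obs}, $I$ is generated by elements $\Phi_\sigma$, linear in $\sigma\in U$, which represent the obstruction to lifting the universal curve to $P/\fm I$ (cf.~\cite{Se}). The functor of pairs satisfies Schlessinger's conditions, as do all functors of embedded deformations with finite-dimensional tangent space. By Lemma~\ref{lem:pairs}(1), it is pro-represented by $P/J$ with
\[
I\subset J\subset\fm^2 .
\]
Statements about deformations over complete rings are understood modulo all high powers of the maximal ideal.

\subsection{Equations along a line}\label{ss:line}

Fix $E\le F$, put $e=C.E\in\{1,2\}$, and use the coordinates of \eqref{eq:cubic}. The map $H^0(S,C)\to H^0(N_{C/S})$ is onto and $N_{C/S}$ is very ample. So $C\cap E$ is a general divisor on $E$. If $e=1$, the tangent direction of $C$ at $C\cap E$ is general too.

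In the chart $z=1$, the surface $S$ is \'etale over the $(w,y)$-plane along $E$. On the punctured formal neighborhood of $E$, the surface of a pair over $A$ is therefore a graph
\[
x=X(w,y)\in A[w]((y)),\qquad X\equiv w^2y+O(y^2)\pmod{\fm_A}.
\]
Series in $A[w^{\pm1}]((y))$ satisfying this congruence can be inverted with respect to $y$. We call such a series \emph{regular at infinity} if its inverse $y=\sum Y_nx^n$ has $Y_n\in w^{1-n}A[w^{-1}]$ for all $n$. This says that the graph extends to a graph $y=Y(z,x)\in A[z]((x))$ in the chart $w=1$. In particular, $X$ is regular at infinity.

\begin{lem}\label{lem:infinity}
Let $\fb$ be a nilpotent ideal of a $k$-algebra $A$, and consider series congruent to $w^2y+O(y^2)$ modulo $\fb$. A series that is regular at infinity is determined by its terms $w^iy^n$ with $i\le n+3$. Subject to the congruence, these terms can be prescribed arbitrarily.
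\end{lem}

\begin{proof}
Let $\fb=0$. For $n\ge2$, the coefficient of $y^n$ is $-w^{2n+2}Y_n$ plus an expression in the $Y_m$ with $m<n$. Here $w^{2n+2}Y_n$ is an arbitrary Laurent polynomial of degree at most $n+3$. So we can solve for the $Y_n$ successively and uniquely.

In general, we lift through the powers of $\fb$. If $\fb\eta=0$, adding $\eta$ to $Y_n$ changes $X$ by $-\eta X^n\partial_yX=-w^{2n+2}\eta y^n+O(y^{n+1})$. The same recursion therefore applies.
\end{proof}

We now normalize a pair by the action of $PGL_4(A)$. The vector fields $z\partial_x$, $w\partial_x$, $z\partial_y$, $w\partial_y$ change $X$ by series whose leading terms are nonzero multiples of $1,w,w^2,w^3$. The fields $y\partial_x$, $z\partial_w$, $x\partial_x$, $w\partial_z$, $x\partial_y$ give $y,wy,\dots,w^4y$. By induction on the length of $A$, we can thus arrange that the terms of $X$ with $i\le n+3$ are
\begin{equation}\label{eq:low}
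\frac{c}{y^3}+\frac{u_0+uw}{y^2}+\frac{\alpha+\beta w+\gamma w^2}{y}+w^2y+\sum_{n\ge2}\sum_{i=0}^{n+3}\xi_{n,i}w^iy^n .
\end{equation}
Near $E$, the projection of $C_A$ to the $(w,y)$-plane is defined by a monic polynomial $h\in A[[y]][w]$ of degree $e$. If $e=1$, we use the scaling $(x,w)\mapsto(\lambda^2x,\lambda w)$ to arrange that
\[
h=w-1-\kappa y+O(y^2).
\]
If $e=2$, we write $h(w,0)=w^2+bw+b'$. Here $b$ is a unit, because $C$ is general. These normalizations can be made compatibly with surjections of Artin rings. We call $\alpha,\beta,\gamma,u_0,u,c$ the \emph{polar parameters}. The $\xi_{n,i}$ and the unspecified coefficients of $h$ are the \emph{regular parameters}.

Next we treat the parameters as indeterminates, and work with power series in the polar ones. Let $\widetilde X$ be the series that Lemma~\ref{lem:infinity} attaches to \eqref{eq:low}. Let $X$ be the sum of its terms with $i\ge0$. Let $R$ be the part with negative powers of $y$ in the remainder of $X$ modulo $h$. Put
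\[
o=X-\widetilde X-R=\sum_{n\ge1}o_n(w)y^{-n}.
\]
For the parameters of a pair, we have $X=\widetilde X$ and $R=0$.

Give $x,y$ weight $1$ and $w$ weight $0$, and give the parameters the weights for which \eqref{eq:low} and $h$ are homogeneous. Then $\alpha,\beta,\gamma,u_0,u,c$ have weights $2,2,2,3,3,4$, and the regular parameters have weights at most $0$. By uniqueness, $o_n$ is homogeneous of weight $n+1$.

The coefficients of $w^iy^{-n}$ in $R$ with $i\le3-n$ have triangular linear parts. Setting them equal to zero expresses the polar parameters as homogeneous series in the regular parameters and the \emph{polar variables}
\[
v=(\beta,\gamma,u)\quad(e=1),\qquad v=(t),\ \ t:=\gamma\quad(e=2).
\]
We make this substitution. Then $o_n$ involves only the $w^i$ with $3-n<i<e$.

\begin{lem}\label{lem:local}
Let $\Lambda$ be a complete Noetherian local $k$-algebra. Give the regular parameters values in $\Lambda$ that lift those of $(C,S)$. Let $\fa\subset\Lambda[[v]]$ be generated by the coefficients of $o$, and put $\fn=(v)$.
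\begin{enumerate}
\item If $e=2$, then $\fa=(t^2)$ is generated by the single coefficient of $o_3$. The other coefficients of $o$ lie in $\fn\fa$.
\item If $e=1$, then $\fa$ contains a power of $\fn$, and $\Lambda[[v]]/\fa$ is free of rank $12$ over $\Lambda$. The ideal $\fa$ is generated by the six coefficients of $o_4,o_5,o_6$, and the other coefficients of $o$ lie in $\fn\fa$. The image of $\fa$ under any local $k$-algebra map $\Lambda[[v]]\to k[[v]]$ fixing $v$ needs six generators.
\end{enumerate}
\end{lem}

\begin{proof}
We first compute with all $\xi_{n,i}=0$. Then $\widetilde X=w^2y+\sum_{n\ge1}\tilde a_ny^{-n}$ and $X=w^2y+\sum_{n\ge1}a_ny^{-n}$. By Lagrange inversion, $Y_{-n}=-\frac1n\operatorname{res}\widetilde X^n\,dy$. So regularity at infinity says that $\tilde a_n+T_n$ has degree at most $3-n$, where $T_1=T_2=0$ and
\begin{align*}
T_3&=w^{-2}a_1^2,\qquad T_4=3w^{-2}a_1a_2,\\
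T_5&=w^{-2}(4a_1a_3+2a_2^2)+2w^{-4}a_1^3,\\
T_6&=5w^{-2}(a_1a_4+a_2a_3)+10w^{-4}a_1^2a_2,\\
T_7&=w^{-2}(6a_1\tilde a_5+6a_2a_4+3a_3^2)+15w^{-4}(a_1^2a_3+a_1a_2^2)+5w^{-6}a_1^4 .
\end{align*}
For $n\ge4$, it follows that $-a_n$ is the polynomial part of $T_n$, and $a_n-\tilde a_n$ is the part of $T_n$ with exponents $3-n<i<0$. Starting from $a_1=\alpha+\beta w+\gamma w^2$ and $a_2=u_0+uw$, we find
\begin{align*}
a_3&=c-2\beta\gamma w-\gamma^2w^2,\\
a_4&=-3(\beta u+\gamma u_0)-3\gamma uw,\\
a_5&=2(\beta^2\gamma-2\gamma c-\alpha\gamma^2-u^2)+6\beta\gamma^2w+2\gamma^3w^2,\\
a_6&=20\beta\gamma u+10\gamma^2u_0+10\gamma^2uw,\\
a_7&=a_7(0)-20\beta\gamma^3w-5\gamma^4w^2,\\
a_5-\tilde a_5&=\bigl(4\beta(c+\alpha\gamma)+4u_0u+2\beta^3\bigr)w^{-1},\\
a_6-\tilde a_6&=5\bigl((c+\alpha\gamma-\beta^2)u-\beta\gamma u_0\bigr)w^{-1}\\
&\qquad+5\bigl((c+\alpha\gamma+2\beta^2)u_0+\alpha\beta u\bigr)w^{-2}.
\end{align*}
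We return to arbitrary $\xi_{n,i}$. Let $\fn_m$ be the ideal generated by the monomials in $v$ of weight at least $m$. By homogeneity, the coefficients of $o_n$ lie in $\fn_{n+1}$, and the $\xi_{n,i}$ do not occur in them modulo $\fn_{n+2}$.

(1) We have $\beta\equiv bt$ modulo $\fn_3$. The coefficient of $w$ in the remainder of $a_3$ modulo $h(w,0)$ is $-2\beta\gamma+b\gamma^2$. Hence $o_3=(bt^2+O(t^3))w$. The later $o_n$ have coefficients in $\fn_5=(t^3)$.

(2) Now all regular parameters have negative weight, and those of weight $-1$ are $\kappa$ and the $\xi_{2,i}$. For an expression of weight $m$, we write $\doteq$ for equality up to $\fn_{m+2}$ and terms $\xi_{2,i}\cdot(\text{form of weight $m+1$ in }k[v])$. The coefficient of $y^{-n}$ in $R$ is $\doteq a_n(1)+\kappa(\partial_wa_{n+1})(1)$. Its vanishing for $n=1,2,3$ gives
\[
\alpha\doteq-\beta-\gamma-\kappa u,\quad u_0\doteq-u+2\kappa\gamma(\beta+\gamma),\quad c\doteq2\beta\gamma+\gamma^2+3\kappa\gamma u .
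\]
Define $f_1,\dots,f_6$ by
\[
o_4=f_1,\quad o_5=2f_2+(2f_3-4f_2)w^{-1},\quad o_6=-10f_4+5f_5w^{-1}+5f_6w^{-2}.
\]
Substitution yields
\begin{equation}\label{eq:f}
\begin{aligned}
f_1&\doteq3\beta u+2\kappa\gamma^3,\\
f_2&\doteq u^2-\beta^2\gamma,\\
f_3&\doteq\beta^3+4\kappa u\gamma(\gamma+2\beta),\\
f_4&\doteq2\beta\gamma u+\kappa\gamma^4,\\
f_5&\doteq\beta u(2\gamma-\beta)+2\kappa\gamma(u^2-\beta^2\gamma-\beta\gamma^2),\\
f_6&\doteq-\beta u(2\gamma+3\beta)+\kappa\bigl(2\beta\gamma(\beta+\gamma)(\gamma+2\beta)-(2\gamma+\beta)u^2\bigr).
\end{aligned}
\end{equation}
In the same way, $T_7$ gives
\begin{equation}\label{eq:o7}
o_7\equiv\gamma(u^2-\beta^2\gamma)(-15+30w^{-1}-6w^{-2}+6w^{-3})
\end{equation}
modulo $(\beta u,\beta^3)+\fn_9$.

Modulo the leading forms $\beta u$, $u^2-\beta^2\gamma$, $\beta^3$ of $f_1,f_2,f_3$, the ring $k[v]$ is spanned over $k[\gamma]$ by $1,\beta,\beta^2,u$. So this quotient is spanned by $\gamma^4,\beta\gamma^3,\beta^2\gamma^2$ in weight $8$, and by $u\gamma^3$ in weight $9$. The first three elements below lie in $\fn_8$, and the last lies in $\fn_9$. On the right are their leading forms in the quotient, with the terms in the $\xi_{2,i}$ omitted.
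\begin{equation}\label{eq:syz}
\begin{array}{lcl}
3f_4-2\gamma f_1&:&-\kappa\gamma^4,\\
3f_5-(2\gamma-\beta)f_1&:&-4\kappa\gamma^3(\gamma+\beta),\\
3f_6+(2\gamma+3\beta)f_1&:&4\kappa\gamma^2(\gamma^2+3\beta\gamma+3\beta^2),\\
3\beta f_2+3\gamma f_3-uf_1&:&10\kappa u\gamma^3 .
\end{array}
\end{equation}
The residue of $\kappa$ in $k$ is general once $S$ and $C\cap E$ are fixed, and the omitted terms do not depend on $\kappa$. Therefore these leading forms span weights $8$ and $9$ of the quotient.

Put $\fa'=(f_1,\dots,f_6)$. We have shown that $\fn_8\subset\fa'+\fn_9$ and $\fn_9\subset\fn\fa'+\fn_{10}$. Since $\fn_{10}\subset\fn\fn_8$, Nakayama's lemma gives $\fn_8\subset\fa'$ and $\fn_9\subset\fn\fa'$. Together with \eqref{eq:o7}, this shows that the coefficients of $o_n$ lie in $\fn\fa'$ for $n\ge7$. Thus
\[
\fa=\fa'=(f_1,f_2,f_3)+\fn_8 .
\]
There are $17$ monomials of weight at most $7$. The module $\fa/\fn_8$ is spanned by $f_1,\beta f_1,\gamma f_1,f_2,f_3$, whose leading forms are linearly independent over $k$. So $\Lambda[[v]]/\fa$ is free of rank $12$.

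Finally, pass to $k[[v]]$ and work modulo $\fn_9$. There are seven monomials of weight $8$, so $\fa$ has dimension $5+7$. The space $\fn\fa$ is spanned by $uf_1$ and the six elements $\beta f_i,\gamma f_i$ with $i\le3$. These satisfy the relation in the last line of \eqref{eq:syz}. Hence $\dim\fa/\fn\fa\ge12-6=6$.
\end{proof}

\subsection{The ideal of pairs}\label{ss:ideal}

For each $E\le F$, take the regular parameters and the polar variables $v_E$ of the universal pair over $P/J$, and lift them to $P$. This defines a series $o=o^E$ with coefficients in $J$.

\begin{prop}\label{prop:J}
\begin{enumerate}
\item We have $P=k[[s_1,\dots,s_{d+g+18},(v_E)_E]]$ for suitable $s_i$.
\item The ideal $J$ is minimally generated by the elements $t_E^2$ for $E\le F_2$ and $f_1^E,\dots,f_6^E$ for $E\le F_1$. The same holds for its image in $P/(s_1,\dots,s_{d+g+18})$.
\item There is an isomorphism $\theta$ from the target of $\rho_2$ onto $J/\fm J$ such that $\Phi_\sigma\equiv\theta(\rho_2(\sigma))$. For $E\le F_1$, it maps $\fm_{p_E}^2M/\fm_{p_E}^3M$ onto the span of $f_4^E,f_5^E,f_6^E$.
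\end{enumerate}
\end{prop}

\begin{proof}
(1) A first order pair on which all $v_E$ vanish has no poles. So it lies in $H^0(N_{(C,S)})$, which has codimension $3n_1+n_2$ in $H^0(\cN)$. Hence the $3n_1+n_2$ polar variables are linearly independent modulo $\fm^2$.

(2) We compute the obstruction to lifting the universal pair to $P/\fm J$. Along $E\setminus\{z=0\}$, the graph $x=X-R$ is a formal lift of the surface. It contains a lift of the curve, with projection $h=0$, because the remainder of $X-R$ modulo $h$ has no pole. Along $E\setminus(\{w=0\}\cup C)$, the inverse of $\widetilde X$ gives a formal lift.

A formal lift differs from an algebraic one by a formal section of $\cN\otimes J/\fm J$, whose polar part is a section of $\cQ\otimes J/\fm J$. So formal lifts may be used to compute the class in Lemma~\ref{lem:pairs}(2). Along $E$, this class is represented by the cocycle $o\,\partial_x$.

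Let $J'$ be generated by $\fm J$ and the coefficients of all the $o^E$. Then the universal pair lifts to $P/J'$, so $P/J'\to P/J$ has a section. As $J\subset\fm^2$, we get $J'=J$. By Nakayama's lemma and Lemma~\ref{lem:local}, the listed elements generate $J$. To see that they are minimal, set all variables other than $v_E$ equal to zero. This kills the generators belonging to the other lines, and Lemma~\ref{lem:local} applies again.

(3) Since $\omega_{\PP^3}|_S=\cO_S(-4H)$, a section $\sigma\in U$ is a $3$-form along $S$ with at most a simple pole on $C$. Write it as $Gh_0^{-1}dx\wedge dy\wedge dw$, where $h_0$ is $h$ modulo $\fm$ and $G\in k[w][[y]]$. On classes supported on $E$, the trace $H^2(S,\omega_S)\to k$ is the residue along $E$ followed by the trace of $E$. So Lemma~\ref{lem:pairs}(2) gives, up to sign,
\[
\Phi_\sigma\equiv\sum_E\theta_E(\sigma)\pmod{\fm J}.
\]
Here $\theta_E(\sigma)$ is the coefficient of $w^{-1}y^{-1}$ in $oG/h_0$, with rational functions of $w$ expanded at $w=\infty$.

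The map $\theta_E$ makes sense for any germ of a section of $M$ at $p_E$. Suppose that the germ vanishes to order $r$. Then $G=p(w)y^{4-e+r}+\cdots$, where the polynomial $p$ has degree at most $r$ and represents the leading form of the germ. So $\theta_E(\sigma)$ is the coefficient of $w^{-1}$ in $o_{5-e+r}\,p/h_0(w,0)$, plus a linear combination of coefficients of later $o_n$. The terms of $o_{5-e+r}$ are $w^{e-1},\dots,w^{e-1-r}$, and their pairing with $1,\dots,w^r$ is unitriangular. The assertion now follows from (2) and Lemma~\ref{lem:local}.
\end{proof}

\section{Proof of Theorems~\ref{thm:dim} and \ref{thm:mult}}\label{sec:proof}

We keep the assumption $U\ne0$, and begin with quadratically normal curves.

\begin{lem}\label{lem:quad}
Let $C$ be general with $n_0=n_1=0$, and put $r=g-3d+18$.
\begin{enumerate}
\item If $r\le0$, then $\dim_{[C]}H(d,g)^{sc}=4d$.
\item If $r\ge0$, then $I=(t_E^2)_{E\le F_2}$ and $\dim\ker\rho=r$. Every obstruction to lifting an infinitesimal deformation of $C$, viewed as a functional on $U$, vanishes on $\ker\rho$.
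\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tangent}, $\dim U-n_2=r$. We apply Lemma~\ref{lem:jets} and Proposition~\ref{prop:J}.

If $r\le0$, then $\rho$ is injective. So $I$ is generated by $\dim U$ members of a minimal system of generators of the complete intersection $J$. Hence $\dim P/I=h^0(N_C)-\dim U=4d$.

If $r\ge0$, then $\rho$ is surjective, so $I=J$. For $\sigma\in\ker\rho$ we then have $\Phi_\sigma\in\fm I$, which gives the last assertion.
\end{proof}

Near a node $q$, a deformation of a nodal space curve has equations $z_3=0$, $z_1z_2=\delta_q$ in suitable formal coordinates, where $\delta_q$ is a function on the base. The node persists where $\delta_q=0$.

\begin{lem}\label{lem:nodes}
Let $C$ be as in Lemma~\ref{lem:quad}(2), and let $\Gamma=C\cup D$ be a nodal curve. Let $T\subset C\cap D$ be a set of points that impose independent conditions on $\ker\rho$, and at which $D$ is transversal to $S$. If a deformation of $\Gamma$ over $k[[\tau]]$ preserves the nodes in $(C\cap D)\setminus T$, then it preserves those in $T$.
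\end{lem}

\begin{proof}
Otherwise, let $n$ be the least order of the $\delta_q$ for $q\in T$. Modulo $\tau^n$, the deformation contains a deformation $C_n$ of $C$. We compute the obstruction to lifting $C_n$ modulo $\tau^{n+1}$.

On $C\setminus D$, the deformation of $\Gamma$ gives a lift. Near $q\in C\cap D$, a lift is given by $z_2=z_3=0$. The two differ by $(\delta_q/z_1)\partial_{z_2}$, and $\partial_{z_2}$ is tangent to $D$ at $q$. By \eqref{eq:obs}, the obstruction is the functional
\[
\sigma\longmapsto\sum_{q\in T}\lambda_q\delta_q\sigma(q)\pmod{\tau^{n+1}},
\]
where $\lambda_q\neq0$ by transversality. This functional is nonzero on $\ker\rho$, contrary to Lemma~\ref{lem:quad}(2).
\end{proof}

For the sake of an induction, we prove the upper bound in Theorem~\ref{thm:dim} for curves with lines attached. Consider the nodal curves $C\cup\ell_1\cup\dots\cup\ell_j$, where $C\in W$ and the $\ell_i$ are disjoint lines, each meeting $C$ once. We call the $\ell_i$ \emph{tails}. The closure $W^{(j)}\subset\Hilb\PP^3$ of this family is irreducible of dimension $\dim W+3j$.

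\begin{prop}\label{prop:bound}
Every irreducible closed subset $V\subset\Hilb\PP^3$ containing $W^{(j)}$ satisfies
\[
\dim V\le\max\{4(d+j),\ d+g+18+2n_0+3j\}.
\]
\end{prop}

\begin{proof}
We use induction on $n_0$, for all $W$ and $j$ at once.

\smallskip
\emph{Step 1: the case $n_0=0$.} The divisor $C-F_1-4H$ is effective, with the same moving part as $C-4H$. By (P1) and (P2), a general $C_1\in|C-F_1|$ is smooth and connected, and $C_1.E\ge2$ for every line $E$, with equality for $E\le F_1$. Thus $C_1$ is quadratically normal, of degree $d_1=d-n_1\ge12$ and genus $g_1=g-n_1$. Let $W_1$ be its $3$-maximal family, and put $r=g_1-3d_1+18$.

The curve $C_1\cup F_1$ is a limit of smooth members of $|C|$. So $V$ contains the irreducible family of the curves $C_1\cup F_1$ with $j$ general tails on $C_1$. These curves have $N=2n_1+j$ nodes. In the locus of nodal curves of $V$ with exactly $N$ nodes, let $Z$ be an irreducible component containing this family. A member of $Z$ consists of a deformation of $C_1$, together with $n_1$ bisecant lines and $j$ tails. Each node is preserved by one equation, so $\dim V\le\dim Z+N$.

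If $r\le0$, then Lemma~\ref{lem:quad}(1) gives
\[
\dim V\le(4d_1+2n_1+3j)+N=4(d+j).
\]

Let $r>0$. By Lemma~\ref{lem:quad}(2), $W_1$ is a component of the Hilbert scheme. So forgetting the bisecants maps $Z$ dominantly to $W_1^{(j)}$. Let $m$ be the dimension of the general fiber. Let $\Gamma$ be a general member of $Z$, and denote its main component and the cubic containing it again by $C_1$ and $S$.

We claim that $\Gamma$ is determined, up to finitely many choices, by $C_1$, the tails, and those nodes on the bisecants at which the bisecant is transversal to $S$. For a bisecant contained in $S$, there are at most $27$ choices. Any other bisecant is transversal to $S$ at one of its two nodes, say $q'$, by B\'ezout's theorem. If it is tangent to $S$ at the other node $q$, then $q$ lies on the polar quadric of $S$ with respect to $q'$. This quadric meets $C_1$ in finitely many points, as $d_1>6$. The claim follows.

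Label the nodes on a finite cover of $Z$. By the claim, the positions on $C_1$ of some $m$ transversal nodes form a transcendence basis over the function field of $W_1^{(j)}$. The tails are general, so they are transversal to $S$ too. Hence $\Gamma$ has $m+j$ transversal nodes that form a general point of $C_1^{m+j}$. Let $T$ consist of $\min\{r,m+j\}$ of them. Restriction to $C_1$ is injective on $H^0(S,C_1-4H)$, so $T$ imposes independent conditions on the $r$-dimensional space $\ker\rho$.

In the formal neighborhood of $[\Gamma]$ in $V$, consider the locus defined by $\delta_q=0$ for $q\notin T$. By Lemma~\ref{lem:nodes}, every arc in this locus preserves all the nodes. So the locus coincides set-theoretically with the germ of $Z$. Therefore
\[
\dim V\le\dim Z+N-|T|=\dim W_1+3j+m+2n_1+j-|T|.
\]
If $|T|=m+j$, the right side is $d+g+18+3j$. If $|T|=r$, it is at most $4(d+j)$, because $\dim W_1-r=4d_1$ and $m\le2n_1$.

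\smallskip
\emph{Step 2: the case $n_0>0$.} Choose a line $E\le F_0$. As in Step 1, a general $C_1\in|C-E|$ is smooth and connected, and $C_1-4H$ is effective. The curve $C_1$ has degree $d-1$ and genus $g$. It meets $E$ once, and it is disjoint from exactly $n_0-1$ lines of $S$. Let $W_1$ be its $3$-maximal family.

Consider the pairs $(\Gamma_1,\ell)$ of a nodal curve and a line meeting it once, such that $\Gamma_1\cup\ell$ is nodal and belongs to $V$. They include the irreducible family of pairs $(\Gamma_1,E)$ in which $\Gamma_1$ is $C_1$ with $j$ general tails. Let $Z$ be an irreducible component containing this family. Locally, the space of pairs is defined in $V$ by one equation $\delta_q=0$, so $\dim V\le\dim Z+1$.

Let $Z_1\supset W_1^{(j)}$ be the closure of the image of $Z$ under $(\Gamma_1,\ell)\mapsto\Gamma_1$. The fibers of this map have dimension at most $3$. If $\dim Z\le\dim Z_1+2$, the induction hypothesis for $(W_1,j)$ gives
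\[
\dim V\le\dim Z_1+3\le\max\{4(d+j)-1,\ d+g+18+2n_0+3j\}.
\]
Otherwise, every component of every nonempty fiber has dimension $3$. In particular, the fiber through $(\Gamma_1,E)$ contains the general line meeting $C_1$. Then $V\supset W_1^{(j+1)}$, and the induction hypothesis for $(W_1,j+1)$ is exactly the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Every component through a general point of $W$ contains $W$. So the upper bound follows from \eqref{eq:rao} and Proposition~\ref{prop:bound} with $j=0$. The lower bound follows from Lemma~\ref{lem:proj}, together with the fact that every component has dimension at least $\chi(N_C)=4d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By \eqref{eq:tangent}, the hypotheses of the conjecture imply that $H^1(\cO_C(3))\ne0$. Theorem~\ref{thm:dim} then gives $\dim_{[C]}H(d,g)^{sc}=\dim W<h^0(N_C)$.

(2) By Lemma~\ref{lem:proj}, the inequality on $g$ says that $\dim\widetilde W\ge4d$. This is necessary for $\widetilde W$ to be a component, and by Theorem~\ref{thm:dim} it is sufficient. By the same lemma, the dimension of the tangent space at a general point of $\widetilde W$ exceeds $\dim\widetilde W$ by $4n_0+3n_1+n_2>0$.

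(3) If one of the two groups vanishes, then $C$ is unobstructed by \eqref{eq:tangent}. Suppose that neither vanishes. By \eqref{eq:obs} and \eqref{eq:rao}, this condition depends only on the class of $C$. By \eqref{eq:tangent} and \eqref{eq:rao}, $h^0(N_C)$ exceeds both numbers in Theorem~\ref{thm:dim}. So the Hilbert scheme is singular at the general point of $W$, and hence at every point of $W$.
\end{proof}

\begin{rmk}\label{rmk:known}
Let $G(d,5)$ be the largest genus of a smooth curve of degree $d$ that lies on no quartic surface. Conjecture~\ref{conj} was proved for large $g$ in \cite{K87}, for $d\ge21$ and $g>G(d,5)$ in \cite{E}, for $h^1(\cI_C(3))=1$ in \cite{N06}, and for $n_1=0$ in \cite{N19}. Further ranges, including some families with $n_1>0$, are treated in \cite[Appendix]{KO} and \cite{K17}. For curves that are not linearly normal, Dolcetti and Pareschi \cite{DP} found non-reduced components of dimension $d+g+20$ when $d\ge21$ and $G(d,5)<g\le d^2/8-d/2+1$. This agrees with the case $n_0=1$ of Corollary~\ref{cor}(2). The dimension at an obstructed curve with $h^1(\cO_C(3))=1$ is given in \cite[Proposition~4.6]{N19}. Analogues of Mumford's example in $\PP^4$ and $\PP^5$ are obtained from primary obstructions in \cite{N25,N26}.
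\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Part (1) follows from Lemma~\ref{lem:quad}(2) and Proposition~\ref{prop:J}(1).

For the other parts, let bars denote images in
\[
\bar P=P/(s_1,\dots,s_{d+g+18})=k[[v]],\qquad v=(v_E)_E .
\]
Since $W$ is a component and $C$ is general, the Hilbert scheme is Cohen--Macaulay at $[C]$, and its reduction is smooth there and equal to $W$. The ideal of $W$ in $P$ is $\sqrt J=(v)$. So the $s_i$ form a system of parameters of $P/I$ that restricts to a regular system of parameters on $W$. Hence $\mu(W)=\dim_k\bar P/\bar I$.

(2) We first show that $\dim_k\bar P/\bar J=12^{n_1}2^{n_2}$. Apply Lemma~\ref{lem:local} to each line, with $\Lambda=\bar P$ and new polar variables $v'_E$. Let $B$ be the tensor product of the resulting $\bar P$-algebras. It is free of rank $12^{n_1}2^{n_2}$ over $\bar P$, and so it is Cohen--Macaulay. We have $\bar P/\bar J=B/(v-v')$. The $v'$ are nilpotent in $B$, so the parameter ideals $(v-v')$ and $(v)$ have the same multiplicity. They therefore have the same colength, which is the rank of $B$.

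Since $\bar I\subset\bar J$, the inequality follows. Equality holds if and only if the $\Phi_\sigma$ span $\bar J/\fm\bar J$. By Proposition~\ref{prop:J}, this means that $\rho_2$ is surjective. Now apply Lemma~\ref{lem:jets}.

(3) Give $\gamma,\beta,u,t$ the new weights $4,5,7,6$ for every line. By \eqref{eq:f}, the initial forms of $\bar f_1,\bar f_2,\bar f_3$ are
\begin{equation}\label{eq:initial}
3\beta u+\lambda_1\gamma^3,\qquad u^2-\beta^2\gamma,\qquad\beta^3+\lambda_2u\gamma^2,
\end{equation}
of weights $12,14,15$. Here $\lambda_1-2\kappa$ and $\lambda_2-4\kappa$ do not depend on $\kappa$, so $\lambda_1\ne0$ and $3\lambda_2\ne\lambda_1$. The ideal generated by \eqref{eq:initial} contains $(3\lambda_2-\lambda_1)u\gamma^3$, as in \eqref{eq:syz}. If $u$ or $\gamma$ vanishes at a common zero, then all three variables vanish. So \eqref{eq:initial} is a regular sequence, of colength
\[
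\frac{12\cdot14\cdot15}{4\cdot5\cdot7}=18 .
\]

All terms of $\bar f_4,\bar f_5,\bar f_6$ and of the elements of $\fm\bar J$ have weight at least $16$. By Lemma~\ref{lem:jets}, $\rho_1$ is surjective. So Proposition~\ref{prop:J}(3) provides $3n_1+n_2$ linearly independent sections $\sigma$ such that the initial forms of the $\bar\Phi_\sigma$ are the forms \eqref{eq:initial} for $E\le F_1$ and $t_E^2$ for $E\le F_2$. These initial forms are a regular sequence. Hence the chosen $\bar\Phi_\sigma$ generate an ideal of colength $18^{n_1}2^{n_2}$, which is contained in $\bar I$. If $g=3d-18$, then $\dim U=3n_1+n_2$, and this ideal equals $\bar I$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Mumford's component $W(12;4,4,4,4,4,2)$ has $n_2=1$ and multiplicity $2$, as also follows from \cite{Cu}. For $\lambda\ge0$, the components
\[
W(\lambda+14;2,2,2,2,2,2),\qquad W(\lambda+17;\lambda+8,7,2,2,2,2)
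\]
of \cite[Examples~4.1 and 4.2]{N19} have $n_2=6$ and $n_2=5$. By Theorem~\ref{thm:mult}(1), their multiplicities are $64$ and $32$.
\end{ex}

\begin{ex}
Let $W=W(a;4,4,4,4,4,1)$ with $a\ge13$. Then $(n_0,n_1,n_2)=(0,1,0)$, and $U$ is the space of ternary forms of degree $a-12$. For $a=13$, the map $\rho_1$ is bijective, and $W$ is a component of $H(18,36)^{sc}$ of multiplicity $18$. For $a\ge14$, the map $\rho_2$ is surjective, and $W$ is a component of multiplicity $12$. The first of these lies in $H(21,48)^{sc}$.
\end{ex}

\begin{ex}
Let $W=W(a;0,0,0,0,0,0)$ with $a\ge12$. Then $n_0=6$, $d=3a$ and $g=\binom{a-1}2$. The general member of $\widetilde W$ is a plane curve of degree $a$, embedded in $\PP^3$ by four general cubic forms. By Corollary~\ref{cor}(2), these curves fill a component exactly when $a\ge18$. This component is generically non-reduced of dimension $d+g+30$. For $12\le a\le17$, the Hilbert scheme is singular along $W$, and has dimension $4d$ at a general point of $W$.
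\end{ex}

\end{document}
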